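\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\du}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Err}{Err}

\begin{document}

\title[Sharp resolvent convergence for high-contrast resonators]{Sharp Resolvent Convergence for Arbitrary Arrangements of High-Contrast Resonators}
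\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact order, in operator norm, of the error made when the subwavelength resolvent of a system of high-contrast resonators is replaced by that of its capacitance operator. The resonators are uniformly regular and separated, but their arrangement is arbitrary. In the plane, the error always tends to zero with the contrast $\delta$. It has order $\delta$ if the resonators are relatively dense. Otherwise its order lies between $\delta^{1/2}$ and $1/|\log\delta|$, and both extremes occur. In dimension three and higher, convergence can fail, and we give a necessary and sufficient condition for it. We also find the exact rates for non-periodic chains, screens and semi-infinite crystals.
\end{abstract}

\maketitle

\section{Introduction}

Arrays of high-contrast resonators interact strongly with waves whose wavelength far exceeds the size of each resonator. When the contrast parameter $\delta$ is small, their low-frequency response is described by the capacitance matrix \cite{AFGLZ,ADH}, and computations are usually carried out on this discrete model. For an infinite array without periodicity, a natural way to justify the model is to compare its resolvent with that of the continuous problem in operator norm.

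Ammari, Miao and Qiu made this comparison for planar crystals and obtained an error $\mathcal O(\delta)$ \cite[Theorem 2.1]{AMQ}. They assume that every cell of a tiling of the plane contains resonators. This keeps the spectrum of the exterior Dirichlet Laplacian away from zero and makes the Dirichlet-to-Neumann map analytic, which is the basis of their proof. It also excludes chains, screens, crystals with a free surface, and every structure with arbitrarily large voids. An analogous theorem for waveguides beyond the subwavelength regime appears in \cite{ALMQV}. The capacitance operators of chains and screens in $\R^3$ have since been studied in \cite{ABQU,AT}; in \cite{AT}, the reduction of the continuous problem for disordered infinite systems is left to future work. Related resolvent asymptotics are known for a single bubble \cite{MPS,LS} and for high-contrast inclusions in bounded or periodic media \cite{CKS,CKSm}.

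In this paper, we remove all assumptions on the arrangement of the resonators apart from their separation. We proceed in two steps. We first show that the resolvent error is comparable to a low-energy quantity attached to a Schr\"odinger operator with a bounded potential. We then estimate this quantity by potential theory. The main contributions are the following.
\begin{enumerate}
\item[(i)] \emph{Exact order of the error.} Theorem~\ref{thm:main} gives matching upper and lower bounds in every dimension $d\ge2$. They show that the order depends only on the large-scale geometry of the array.
\item[(ii)] \emph{Optimal rates.} By Theorem~\ref{thm:rates}, every planar arrangement converges, with the optimal universal rate $1/|\log\delta|$. For $d=2,3$, the rate $\delta$ of \cite{AMQ} holds if and only if the resonators are relatively dense, and no rate strictly between $\delta$ and $\delta^{1/2}$ can occur.
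\item[(iii)] \emph{A criterion for convergence.} For $d\ge3$, Theorem~\ref{thm:criterion} characterizes the convergent arrangements. They include all connected structures in $\R^3$, but not all subfamilies of a periodic crystal. Proposition~\ref{prop:counter} also shows that separation cannot be dropped, even in the plane.
\end{enumerate}

Section~\ref{sec:setting} contains the setting and the results. Section~\ref{sec:idea} explains the idea behind Theorem~\ref{thm:main} and gives applications. The rates are proved in Section~\ref{sec:rates}, and the criterion and the counterexamples in Section~\ref{sec:criterion}. The appendices construct the capacitance operator and prove Theorem~\ref{thm:main}.

\section{Subwavelength spectral problem and main results}\label{sec:setting}

\subsection{General setting}
Let $d\ge2$, and let $\{D_\sigma\}_{\sigma\in\Sigma}$ be a nonempty, finite or countable family of bounded Lipschitz domains in $\R^d$. Put $\D=\bigcup_\sigma D_\sigma$ and $\Omega=\R^d\setminus\overline\D$. We write $(\cdot,\cdot)_U$ and $\|\cdot\|_U$ for the inner product and norm of $L^2(U)$, and omit $U$ when it is $\R^d$ or is clear from the context.

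\begin{assump}\label{ass}
There are constants $r_0,R_0,\Lambda>0$ and points $x_\sigma$ such that:
\begin{enumerate}
\item[(i)] $B(x_\sigma,r_0)\subset D_\sigma\subset B(x_\sigma,R_0)$;
\item[(ii)] every $u\in H^1(D_\sigma)$ with mean zero has an extension to $\R^d$ whose $H^1$ norm is at most $\Lambda\|\nabla u\|_{D_\sigma}$;
\item[(iii)] $\dist(D_\sigma,D_\tau)\ge r_0$ for $\sigma\ne\tau$.
\end{enumerate}
\end{assump}

Conditions (i) and (ii) hold, for example, when there are finitely many shapes up to rigid motions. Assumption~\ref{ass} is in force throughout, except in Proposition~\ref{prop:counter}(b).

For $X\subset\R^d$, let $X_R=\{x:\dist(x,X)<R\}$. The set $X$ is \emph{relatively dense} if $X_R=\R^d$ for some $R$. We call $X$ a \emph{skeleton} of $\D$ if the Hausdorff distance between $X$ and $\D$ is finite. The set $\{x_\sigma\}$ is always a skeleton. One may take a point for a finite system, a line for a straight chain, and $\R^d$ for a crystal. The systems of \cite{AMQ} satisfy Assumption~\ref{ass} and are relatively dense in $\R^2$.

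\subsection{The continuous and discrete resolvents}
For $\lambda\in\mathbb C\setminus[0,\infty)$ and $f\in L^2(\D)$, let $\cR(\lambda,\delta)f$ be the restriction to $\D$ of the solution $u\in H^1(\R^d)$ of
\begin{equation}\label{eq:weak}
(\nabla u,\nabla v)_\D-\lambda(u,v)_\D+\delta\big[(\nabla u,\nabla v)_\Omega-\lambda(u,v)_\Omega\big]=(f,v)_\D,\qquad v\in H^1(\R^d).
\end{equation}
This is a compression of the resolvent of a nonnegative self-adjoint operator on $L^2(\R^d;(\one_\D+\delta\one_\Omega)\du x)$. Hence it is well defined, and $\|\cR(\lambda,\delta)\|\le1/\dist(\lambda,[0,\infty))$. Eliminating $u|_\Omega$ gives the definition used in \cite{AMQ}.

Define $P:L^2(\D)\to\ell^2(\Sigma)$ by $(Pu)(\sigma)=|D_\sigma|^{-1/2}\int_{D_\sigma}u$, so that $PP^*=1$. The capacitance operator is defined by the Dirichlet principle
\begin{equation}\label{eq:cap}
(\cC\ba,\ba)=\inf\big\{\|\nabla u\|^2_\Omega:\ u\in H^1(\R^d),\ u=P^*\ba\text{ on }\D\big\}.
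\end{equation}
It is bounded and nonnegative; see Appendix~\ref{app:energy}. When $|D_\sigma|=1$, Green's formula identifies its entries with the usual boundary fluxes. We study
\[
\Err(z,\delta):=\big\|\delta\cR(\delta z,\delta)-P^*(\cC-z)^{-1}P\big\|_{\mathcal B(L^2(\D))}.
\]

\subsection{Convergence of the resolvent}
\begin{definition}
For a nonempty set $X\subset\R^d$, $d\ge1$, put
\[
m=(1-\dist(\cdot,X))_+,\qquad H=-\Delta+m,\qquad k_\mu=\int_0^\infty(1-e^{-\mu t})e^{-tH}\du t .
\]
Thus $k_\mu=H^{-1}-(H+\mu)^{-1}$ as a quadratic form. The \emph{modulus} of $X$ is
\[
\gamma_X(\mu):=\|m^{1/2}k_\mu m^{1/2}\|_{\mathcal B(L^2(\R^d))},\qquad\mu>0 .
\]
\end{definition}

Fix a compact set $\mathbb K\subset\mathbb C\setminus[0,\infty)$. The constants implied by $\lesssim$ and $\asymp$ may depend on $d,r_0,R_0,\Lambda,\mathbb K$ and the Hausdorff distance from $\D$ to the chosen skeleton. They never depend on $\delta$ or $\mu$.

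\begin{theorem}\label{thm:main}
For every skeleton $X$ of $\D$,
\[
\Err(z,\delta)\asymp\gamma_X(\delta),\qquad z\in\mathbb K,\quad0<\delta\le1 .
\]
\end{theorem}

\begin{theorem}\label{thm:rates}
Let $z\in\mathbb K$ and $0<\delta\le1/2$.
\begin{enumerate}
\item[(a)] If $\D$ is relatively dense, then $\Err(z,\delta)\asymp\delta$.
\item[(b)] If $d=2$, then $\Err(z,\delta)\lesssim1/|\log\delta|$ for every arrangement.
\item[(c)] If $d\in\{2,3\}$ and $\D$ is not relatively dense, then $\Err(z,\delta)\gtrsim\delta^{1/2}$.
\item[(d)] If a half-space is a skeleton, then $\Err(z,\delta)\asymp\delta^{1/2}$. If an affine subspace of codimension $n\ge1$ is a skeleton, then $\Err(z,\delta)$ has the following order:
\[
\begin{array}{c|ccccc}
n&1&2&3&4&\ge5\\ \hline
\text{order}&\delta^{1/2}&1/|\log\delta|&\delta^{1/2}&\delta|\log\delta|&\delta
\end{array}
\]
\end{enumerate}
\end{theorem}

By (d), the bounds in (b) and (c) are attained. A single resonator shows that (b) is optimal and that (c) fails for every $d\ge4$.

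To state the criterion, let $s_t=e^{-tH}1$. By the Feynman--Kac formula, $s_t(x)$ is the probability that Brownian motion with generator $\Delta$, started at $x$ and killed at rate $m$, survives until time $t$. For a dyadic cube $Q$ of side $\ell_Q$ and $0<\theta<1$, define the \emph{exposed part} of $Q$ by
\[
Q^\theta=\{x\in Q:\ s_{\ell_Q^2}(x)\ge\theta\}.
\]
Set
\[
N_\theta(R)=\sup_E\frac1{|E|}\sum_{Q:\ \ell_Q\ge R}\frac{|E\cap Q^\theta|^2}{\ell_Q^{\,d-2}},
\]
where $E$ ranges over the measurable subsets of $X_1$ with $0<|E|<\infty$. For $d\ge3$, this is a dyadic form of the long-range Newtonian energy, per unit volume, of the exposed part of the array.

\begin{theorem}\label{thm:criterion}
Let $X$ be a skeleton of $\D$ and $z\notin[0,\infty)$. Then $\Err(z,\delta)\to0$ as $\delta\to0$ if and only if
\begin{equation}\label{eq:crit}
\lim_{R\to\infty}N_\theta(R)=0\qquad\text{for every }\theta\in(0,1).
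\end{equation}
\end{theorem}

\begin{corollary}\label{cor:suff}
Convergence holds in each of the following cases:
\begin{enumerate}
\item[(a)] the resonators can be divided into finitely many families, each of which converges on its own;
\item[(b)] $d=3$ and $\D$ has a connected skeleton.
\end{enumerate}
\end{corollary}

\begin{proposition}\label{prop:counter}\leavevmode
\begin{enumerate}
\item[(a)] For every $d\ge3$, there is a family of unit balls centered at points of $4\mathbb Z^d$ such that $\Err(z,\delta)\asymp1$ for $z\in\mathbb K$ and $0<\delta\le1$.
\item[(b)] There is a relatively dense family of unit squares in $\R^2$, with pairwise disjoint closures, such that $\Err(-1,\delta)\ge1$ for $0<\delta\le1$.
\end{enumerate}
\end{proposition}

Remark~\ref{rem:z} tracks the dependence on $z$ and recovers the full estimate of \cite[Theorem 2.1]{AMQ}. We do not treat spectral parameters on the positive real axis. Nor do we characterize the convergent systems that violate Assumption~\ref{ass}(iii).

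\section{Main idea of the proof of Theorem \ref{thm:main} and applications}\label{sec:idea}

\subsection{Main idea}
Put $\lambda=\delta z$ in \eqref{eq:weak} and divide by $\delta$. The capacitance model results from two simplifications. The first is to make the field constant on each resonator. As in \cite{AMQ}, this costs $\mathcal O(\delta)$, and we show that it does so for every arrangement. The second is to discard the exterior mass term $\delta z(u,v)_\Omega$.

If there are large voids, the second simplification is not a bounded perturbation, because a harmonic function of finite energy need not be square integrable. Its cost is measured instead by
\[
\inf_{v\in H^1(\R^d)}\big\{\text{energy of }(w-v)+\delta\|v\|^2\big\},
\]
where $w$ is the static field. This is a $K$-functional in the sense of interpolation theory. Up to constant factors and terms of order $\delta$, it is unaffected by the local form of the energy near the resonators. Together with the maximum principle, this allows us to replace the resonators by the potential $m$. The spectral theorem then carries both the upper and the lower bound from $z=-1$ to complex $z$.

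\subsection{Applications}
\begin{example}[Voids in planar crystals]
Delete any set of resonators from a planar crystal, keeping at least one. The capacitance model remains valid in operator norm. The error is $\mathcal O(\delta)$ exactly when the voids have bounded inradius. If the remaining resonators fill a half-plane, its order is $\delta^{1/2}$.
\end{example}

\begin{example}[Chains and screens]
The disordered chains and screens in $\R^3$ considered in \cite{AT} have a line and a plane as skeletons, respectively. The errors have orders $1/|\log\delta|$ and $\delta^{1/2}$. Bent chains, junctions and curved screens converge by Corollary~\ref{cor:suff}(b).
\end{example}

\section{Convergence rates}\label{sec:rates}

In this section, $X\subset\R^d$ is any nonempty set, $d\ge1$, $\gamma=\gamma_X$ and $0<\mu\le1$. Theorem~\ref{thm:main} is used only to translate estimates for $\gamma$ into estimates for $\Err$.

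\subsection{Basic properties of the modulus}
Since $0\le m\le1$, the Feynman--Kac formula \cite{Simon} gives the kernel inequalities
\begin{equation}\label{eq:FK}
e^{-t}e^{t\Delta}\le e^{-tH}\le e^{t\Delta}.
\end{equation}
In particular, $k_\mu$ has a nonnegative kernel.

\begin{lemma}\label{lem:move}
Suppose that the balls $B(y,r)$, $y\in Y$, are disjoint, and that $f\in L^2$ vanishes outside $Y_R$. There is a function $\tilde f=\sum_yc_y\one_{B(y,r)}$, with $c_y\ge0$, such that
\[
\|\tilde f\|\le C\|f\|,\qquad(k_\mu f,f)\le2\mu\|f\|^2+C(k_\mu\tilde f,\tilde f),
\]
where $C=C(d,r,R)$.
\end{lemma}

\begin{proof}
We may assume $f\ge0$. Take $c_y=\int_{B(y,R)}f$. The balls $B(y,R)$ have bounded overlap, which gives the first bound. If $|y'-y''|\le R+r$, then $e^{-|x-y'|^2/4}\le Ce^{-|x-y''|^2/8}$ for all $x$. Hence
\[
e^{-H}f\le e^\Delta f\le Ce^{2\Delta}\tilde f\le Ce^{-2H}\tilde f .
\]
It follows that $(e^{-tH}f,f)\le C(e^{-(t+2)H}\tilde f,\tilde f)$ for $t\ge2$. Integrate this against the increasing weight $1-e^{-\mu t}$. The interval $t\le2$ contributes at most $2\mu\|f\|^2$.
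\end{proof}

\begin{lemma}\label{lem:basic}
For each fixed $R\ge1/2$,
\begin{equation}\label{eq:obs}
\gamma(\mu)\asymp\|\one_{X_R}k_\mu\one_{X_R}\|\gtrsim\mu .
\end{equation}
Moreover, $\gamma_{X\times\R}=\gamma_X$.
\end{lemma}

\begin{proof}
Call the middle quantity $n(R)$. Testing on a ball of radius $1/2$ and using \eqref{eq:FK} for $1\le t\le2$ gives $n(1/2)\gtrsim\mu$. Lemma~\ref{lem:move}, with $Y$ a maximal $1$-separated subset of $X$, then gives $n(R)\lesssim n(1/2)$. Also, $\frac12n(1/2)\le\gamma\le n(1)$. This proves \eqref{eq:obs}.

For $X\times\R$, take the Fourier transform in the last variable. The fibers are obtained by replacing $e^{-tH}$ with $e^{-t\xi^2}e^{-tH}$. They increase to $m^{1/2}k_\mu m^{1/2}$ as $|\xi|\downarrow0$.
\end{proof}

We shall also use
\[
h=h_\mu:=\mu(H+\mu)^{-1}1=\mu\int_0^\infty e^{-\mu t}s_t\du t,\qquad0<h\le1 .
\]
Since $e^{-tH}m=-\partial_ts_t$, integration by parts gives $k_\mu m=h_\mu-s_\infty$, where $s_\infty=\lim_{t\to\infty}s_t$. Schur's test with the weight $m^{1/2}$ yields
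\begin{equation}\label{eq:schur}
\gamma(\mu)\le\sup_{X_1}h_\mu\le1 .
\end{equation}

\subsection{Upper bounds and flat skeletons}
\begin{proof}[Proof of Theorem~\ref{thm:rates}(a) and (b)]
For $X=\R^d$, we have $m=1$ and $\gamma(\mu)=\mu/(1+\mu)$. This proves (a).

Let $G_\mu$ be the radial kernel of $(-\Delta+\mu)^{-1}$, and let $x_0\in X$. Since $1-h=G_\mu*(mh)$,
\[
1\ge\tfrac12G_\mu(1/2)\int_{B(x_0,1/2)}h .
\]
Harnack's inequality for $(H+\mu)h=\mu$ states that $\sup h\lesssim\inf h+\mu$ on $B(x_0,1)$; see \cite[Theorems 8.17 and 8.18]{GT}. Therefore, for $\mu\le1/2$,
\begin{equation}\label{eq:lowdim}
\gamma(\mu)\le\sup_{X_1}h_\mu\lesssim\frac1{G_\mu(1/2)}+\mu\asymp
\begin{cases}\mu^{1/2},&d=1,\\ 1/|\log\mu|,&d=2.\end{cases}
\end{equation}
This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}(d)]
By Lemma~\ref{lem:basic}, a half-space has the same modulus as a half-line in $\R$ and as a half-space in $\R^3$. The claim follows from \eqref{eq:lowdim} and Proposition~\ref{prop:gap} below.

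Similarly, an affine subspace reduces to $X=\{0\}\subset\R^n$. Let $A_\mu=m^{1/2}(-\Delta+\mu)^{-1}m^{1/2}$. The Birman--Schwinger identity reads
\[
m^{1/2}(H+\mu)^{-1}m^{1/2}=1-(1+A_\mu)^{-1}.
\]
If $n\le2$, then $s_\infty=0$ on $X_1$ by \eqref{eq:lowdim}. Using $h=1-(H+\mu)^{-1}m$, we obtain
\[
\gamma(\mu)\int m\ge(k_\mu m,m)=\int mh=\big((1+A_\mu)^{-1}m^{1/2},m^{1/2}\big)\ge\frac{\int m}{1+\|A_\mu\|}.
\]
Since $\|A_\mu\|\le\sup G_\mu*m\lesssim G_\mu(1/2)$, this matches \eqref{eq:lowdim}.

If $n\ge3$, then $A_0$ is bounded and
\[
m^{1/2}k_\mu m^{1/2}=(1+A_\mu)^{-1}(A_0-A_\mu)(1+A_0)^{-1}.
\]
We have $|\widehat{m^{1/2}f}(\xi)|\lesssim\|f\|$ for every $f$, and $\widehat m(\xi)\gtrsim1$ for $|\xi|\le1$. Plancherel's theorem therefore gives
\[
\gamma(\mu)\asymp\|A_0-A_\mu\|\asymp\int_{|\xi|<1}\frac{\mu\du\xi}{|\xi|^2(|\xi|^2+\mu)} .
\]
This integral has the orders stated in the table.
\end{proof}

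\subsection{The square-root lower bound}
We first record how $\gamma$ controls solutions near $X$.

\begin{lemma}\label{lem:local}
Let $r=\mu^{-1/2}$. If $(H+\mu)u=\mu f$ and $|u|,|f|\le1$ in $B(x,2r)$, then
\[
\int_{B(x,r)\cap X_2}|u|^2\lesssim\gamma(\mu)r^{d-2}.
\]
\end{lemma}

\begin{proof}
Since $\mu(H+\mu)^{-2}\le k_\mu$, estimate \eqref{eq:obs} gives
$\|(H+\mu)^{-1}F\|_{X_2}^2\lesssim\gamma(\mu)r^2\|F\|^2$.
Let $\chi$ be a standard cutoff between $B(x,r)$ and $B(x,3r/2)$, and take
\[
F=(H+\mu)(\chi u)=\mu\chi f-2\nabla\chi\cdot\nabla u-u\Delta\chi .
\]
As $m\ge0$, Caccioppoli's inequality gives $\int_{B(x,3r/2)}|\nabla u|^2\lesssim r^{d-2}$. Hence $\|F\|^2\lesssim r^{d-4}$.
\end{proof}

The next proposition proves Theorem~\ref{thm:rates}(c). Its proof uses the refined Kato inequality, which goes back to Stein and Weiss \cite{SW}. The use of Bochner's formula with a weight depending on the potential was suggested by the monotonicity formulas of Agostiniani and Mazzieri \cite{AM}.

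\begin{proposition}\label{prop:gap}
There is an absolute constant $c>0$ such that, if $d\le3$ and $X$ is not relatively dense, then $\gamma(\mu)\ge c\mu^{1/2}$ for $0<\mu\le1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic}, we may take $d=3$. We may also take $X$ closed. Put $r=\mu^{-1/2}$ and $I=r\gamma(\mu)$. We show that $I$ cannot be small. All constants in this proof are absolute.

Choose $y$ with $\dist(y,X)=2r$, and place the origin at a point of $X$ nearest to $y$. Write $B_\rho=B(0,\rho)$. On $B(y,r)$ we have $(-\Delta+\mu)h=\mu$. Comparison with the solution that vanishes on $\partial B(y,r)$ gives
\[
h\ge4\alpha\quad\text{on }B(y,r/2)
\]
for an absolute constant $\alpha>0$.

\emph{Step 1: $h$ is small near $X$.} We have $-\Delta h\le\mu\lesssim I$. The mean value inequality on unit balls and Lemma~\ref{lem:local} give $h\lesssim I^{1/2}+I$ on $X_1$. We may therefore assume that $h\le\alpha$ on $X_1$.

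\emph{Step 2: $h$ is not small on average.} The bounded function $\nabla h$ solves $(H+\mu)\nabla h=-h\nabla m$, and $|\nabla m|\le\one_{X_1}$ almost everywhere. Thus $|\nabla h|\le(H+\mu)^{-1}(h\one_{X_1})$. Put $\tilde h=\mu(H+\mu)^{-1}\one_{B_{3r}}$. By \eqref{eq:FK}, $\tilde h(x)\lesssim e^{-|x|/(2r)}$. Apply Lemma~\ref{lem:local} to $h$ and to suitable multiples of $\tilde h$ on the balls $B(rj,r)$, $j\in\mathbb Z^3$, which cover $\R^3$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:L1}
\mu\int_{B_{3r}}|\nabla h|\le\int_{X_1}h\tilde h\lesssim I\sum_je^{-|j|/2}\lesssim I .
\end{equation}
Let $\rho=\eta r$, where $0<\eta\le1/2$ will be chosen below. By the $L^1$ Poincar\'e inequality on $B_{3r}$, which contains $B(y,r/2)$,
\begin{equation}\label{eq:mean}
\frac1{|B_\rho|}\int_{B_\rho}h\ge4\alpha-CI\eta^{-3}.
\end{equation}

\emph{Step 3: a Bochner estimate.} Since $m$ is Lipschitz, $h\in W^{3,p}_{\rm loc}$ for all finite $p$. Set $g=(|\nabla h|^2+\mu)^{1/2}$. Then
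\[
g\Delta g=|\nabla^2h|^2-|\nabla g|^2+(m+\mu)|\nabla h|^2+h\nabla m\cdot\nabla h .
\]
Let $\lambda$ be an eigenvalue of $\nabla^2h$ of largest modulus. We have $|\nabla g|\le|\lambda|$ and
\[
|\nabla^2h|^2-\lambda^2\ge\tfrac12(\Delta h-\lambda)^2\ge\tfrac14\lambda^2-\tfrac12(\Delta h)^2 .
\]
Outside $X_1$, we use this inequality together with $|\Delta h|\le\mu$. Inside $X_1$, we use only $|\nabla^2h|\ge|\nabla g|$. Since $g\ge\mu^{1/2}$ and $|\nabla h|^2/g\ge g-\mu^{1/2}$, we obtain
\begin{equation}\label{eq:bochner}
\Delta g\ge\one_{X_1^c}|\nabla\sqrt g|^2+mg-\mu^{1/2}m-h\one_{X_1}-\mu^{3/2}.
\end{equation}

The function $\Phi=h(2-h)$ satisfies
\[
h\le\Phi\le\min(1,2h),\qquad|\nabla\Phi|\le2|\nabla h|,\qquad\Delta\Phi\le m\Phi-2|\nabla h|^2,
\]
where the last inequality follows from $\Delta h\le mh$. Let $\chi$ be a standard cutoff between $B_\rho$ and $B_{2\rho}$. Integration by parts and Young's inequality give
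\[
\int\chi^2\Phi\,\Delta g\le\int\chi^2mg\Phi-\int\chi^2g|\nabla h|^2+C\rho^{-2}\int_{B_{2\rho}}g .
\]
Combine this with \eqref{eq:bochner}. The terms containing $mg\Phi$ cancel, and we find
\begin{align}
&\int_{X_1^c}\chi^2h|\nabla\sqrt g|^2+\int\chi^2g|\nabla h|^2+\rho^{-2}\int_{B_{2\rho}}g\notag\\
&\qquad\lesssim\int_{X_1}\chi^2h^2+\mu^{1/2}\int\chi^2mh+\mu^{3/2}\rho^3+\rho^{-2}\int_{B_{2\rho}}g\ \lesssim\ \eta+I\eta^{-2}.\label{eq:energy}
\end{align}
In the last step we used Lemma~\ref{lem:local}, estimate \eqref{eq:L1}, and
\[
\int\chi^2mh=\int h\,\Delta(\chi^2)+\mu\int\chi^2(1-h)\lesssim\rho .
\]

\emph{Step 4: Hardy's inequality.} Put $\psi=\chi(h-\alpha)_+\sqrt g$. By Step 1, $\psi$ vanishes on $X_1$. Since $(h-\alpha)_+^2\le h$, estimate \eqref{eq:energy} gives $\|\nabla\psi\|^2\lesssim\eta+I\eta^{-2}$. The function $F=(h-\alpha)_+^3$ satisfies $F(0)=0$ and $|\nabla F|\le3\psi^2$ on $B_\rho$. Integrating along rays and applying Hardy's inequality, we get
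\[
\frac1{|B_\rho|}\int_{B_\rho}F\lesssim\int_{B_\rho}\frac{|\nabla F|}{|x|^2}\le3\int\frac{\psi^2}{|x|^2}\le12\|\nabla\psi\|^2 .
\]
Jensen's inequality and \eqref{eq:mean} now yield
\[
(3\alpha-CI\eta^{-3})_+^3\le C(\eta+I\eta^{-2}).
\]
Fix $\eta$ with $C\eta\le\alpha^3$. The resulting inequality bounds $I$ from below by an absolute constant.
\end{proof}

\section{Convergence criterion and counterexamples}\label{sec:criterion}

\subsection{Proof of the criterion}
Condition \eqref{eq:crit} is a dyadic testing condition of the kind used for trace inequalities \cite{KS}.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Theorem~\ref{thm:main}, it suffices to prove that, for $R\in\{1,2,4,\dots\}$ and $0<\mu\le1$,
\begin{equation}\label{eq:two}
N_\theta(R)\le C_\theta\,\gamma(R^{-2}),\qquad
\gamma(\mu)\lesssim\mu R^4+\theta^{1/2}+N_\theta(R)^{1/2},
\end{equation}
with the implicit constant independent of $\theta$ and $R$.

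For the first inequality, let $f=\one_{E\cap Q^\theta}$, $\ell=\ell_Q$ and $\ell^2\le t\le2\ell^2$. Since $s_t$ decreases in $t$,
\[
\int e^{-tH/2}f=\int fs_{t/2}\ge\theta\int f .
\]
By \eqref{eq:FK}, at least half of this mass lies within distance $C_\theta\ell$ of $Q$. The Cauchy--Schwarz inequality gives
\[
(e^{-tH}f,f)=\|e^{-tH/2}f\|^2\ge c_\theta\,\ell^{-d}|E\cap Q^\theta|^2 .
\]
The kernel is nonnegative, so the sum of the left sides over all cubes of side $\ell$ is at most $(e^{-tH}\one_E,\one_E)$. Integrate over the disjoint intervals $[\ell^2,2\ell^2]$, $\ell\ge R$, on which $1-e^{-t/R^2}\ge1/2$. Estimate \eqref{eq:obs} completes the proof of the first inequality.

For the second, \eqref{eq:obs} allows us to estimate $k_\mu$ on $L^2(Z)$, where $Z=X_{1/2}$. Let $p_t(x,y)$ be the kernel of $e^{-tH}$. The times $t\le R^2$ contribute at most $\mu R^4$ to the norm. The remaining kernel is bounded by $\Gamma_1(x,y)+\Gamma_1(y,x)+\Gamma_2(x,y)$, where
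\[
\Gamma_1(x,y)=\int_{R^2}^\infty\one_{\{s_t(x)<\theta\}}p_t(x,y)\du t,\qquad
\Gamma_2(x,y)=\int_{R^2}^\infty\one_{\{s_t(x),\,s_t(y)\ge\theta\}}p_t(x,y)\du t .
\]
As $\one_Z\le2m$, we have $\int_Zp_t(x,y)\du y\le-2\partial_ts_t(x)$. Hence all row and column integrals of these kernels are at most $2$, and the row integrals of $\Gamma_1$ are at most $2\theta$. Schur's test gives $\|\Gamma_1\|\le2\theta^{1/2}$.

For $\ell^2\le t<4\ell^2$, we have $\{s_t\ge\theta\}\subset\{s_{\ell^2}\ge\theta\}$ and $p_t(x,y)\lesssim\ell^{-d}e^{-|x-y|^2/(16\ell^2)}$. Summing over pairs of cubes of side $\ell$, and then over dyadic $\ell\ge R$, gives
\[
\iint_{E\times E}\Gamma_2\lesssim\sum_{\ell_Q\ge R}\ell_Q^{2-d}|E\cap Q^\theta|^2\le N_\theta(R)|E|,\qquad E\subset Z .
\]
Let $0\le f\in L^2(Z)$. Apply this bound to the level sets of $f^2$, as in the proof of Cheeger's inequality, to obtain
\[
(\Gamma_2f,f)^2\le\iint\Gamma_2\min\{f(x),f(y)\}^2\ \iint\Gamma_2\max\{f(x),f(y)\}^2\lesssim N_\theta(R)\|f\|^4 .
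\]
This proves \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:suff}]
(a) Let $X^1,\dots,X^n$ be skeletons of the families, and let $X$ be their union. The survival function of $X$ is at most that of each $X^i$. Splitting $E$ into disjoint subsets of the sets $(X^i)_1$ gives $N_\theta(R)\le n\sum_iN_\theta^i(R)$, where $N^i_\theta$ corresponds to $X^i$.

(b) Bounded skeletons are covered by Theorem~\ref{thm:rates}(d). For an unbounded connected skeleton, we argue as in Wiener's test. Fix $x_0\in X$, and choose $y_j\in X$ with $|y_j-x_0|=j$. For an integer $n\ge2$, put
\[
m'=\tfrac12\sum_{n<j\le n^2}\one_{B(y_j,1/2)}\le m,\qquad U=(-\Delta)^{-1}m' .
\]
Then $U(x)\asymp\sum_j(1+|x-y_j|)^{-1}$. Since $|x-y_j|\ge\big||x-x_0|-j\big|$, we have $U\le C_1\log n$ everywhere. Also, $U\ge c_1\log n$ on $B(x_0,n)$, and $U\le C_2$ on $\partial B(x_0,n^3)$.

Let $b(\rho)=\sup_{B(x_0,\rho)}h_\mu$. On $B(x_0,n^3)$, the function
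\[
\Psi=b(n^3)\Big(1-\frac{U-C_2}{1+C_1\log n}\Big)+\mu\,(n^6-|x-x_0|^2)
\]
satisfies $H\Psi\ge\mu\ge Hh_\mu$, and $\Psi\ge h_\mu$ on the boundary. The maximum principle gives
\[
b(n)\le(1-c)\,b(n^3)+\mu n^6,\qquad n\ge n_0,
\]
with absolute constants $c\in(0,1)$ and $n_0$. Iterate this inequality $k$ times, let $\mu\to0$, and then let $k\to\infty$. We find that $b(n_0)\to0$, uniformly in $x_0$. Now apply \eqref{eq:schur}.
\end{proof}

\subsection{Counterexamples}
The first example uses the critical dilution of obstacles familiar from the crushed ice problem \cite{RT,CM}.

\begin{proof}[Proof of Proposition~\ref{prop:counter}(a)]
For even $j\ge2$, let
\[
Y^j=y_j+j^2\{1,\dots,j^{d-2}\}^d .
\]
This block has diameter at most $\sqrt d\,r_j$ and contains $r_j^{d-2}$ points, where $r_j=j^d$. Choose $y_j\in4\mathbb Z^d$ so that $Y^j$ is at distance at least $2^jr_j$ from all earlier blocks. Let $X=\bigcup_jY^j$ be the set of centers.

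For $x\in(Y^j)_1$,
\[
(-\Delta)^{-1}m(x)\lesssim1+j^{-2(d-2)}\sum_{\substack{k\in\mathbb Z^d\\0<|k|\le\sqrt d\,j^{d-2}}}|k|^{2-d}+\sum_{i\ne j}2^{-\max(i,j)}\lesssim1 .
\]
Jensen's inequality in the Feynman--Kac formula gives $s_t\ge\exp(-(-\Delta)^{-1}m)$. Hence there is $\theta>0$ such that $s_t\ge\theta$ on $X_1$ for all $t$.

The set $E=(Y^j)_1$ has measure comparable to $r_j^{d-2}$. It meets a bounded number of dyadic cubes of side $\ell\in[r_j,2r_j)$. Letting $j\to\infty$, we obtain $N_\theta(R)\gtrsim1$ for every $R$. Since $\gamma$ is increasing, \eqref{eq:two} and \eqref{eq:schur} give $\gamma\asymp1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}(b)]
For each $j\ge2$, form a $j\times j$ array of unit squares with gaps of width $j^{-3}$. Place these arrays far apart. Add well-separated unit squares outside them to obtain a relatively dense family. By Poincar\'e's inequality, $\|\nabla u\|^2+\|u\|_\D^2\asymp\|u\|^2_{H^1}$. Thus \eqref{eq:cap} is a closed, densely defined form, and $\cC$ is an unbounded self-adjoint operator.

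Fix an odd nonzero function $\phi\in C_c^\infty((-\frac12,\frac12)^2)$. Put $u=\phi((\cdot-y_j)/j)$, where $y_j$ is the center of the $j$th array, and let $f=u|_\D$. As $j\to\infty$, we have $\|f\|^2\sim\|u\|^2\asymp j^2$ and $\|\nabla u\|=\mathcal O(1)$. For fixed $\delta\le1$, the variational principle gives
\[
(\delta\cR(-\delta,\delta)f,f)\ge\frac{\|f\|^4}{\delta^{-1}\|\nabla u\|^2+\|u\|^2}=(1-o(1))\|f\|^2 .
\]

Now let $v\in H^1(\R^2)$ take a constant value $v_\sigma$ on each square, and let $\bar v$ be the mean of these values over the $j$th array. Integration across the gaps and the discrete Poincar\'e inequality give
\[
\|\nabla v\|^2\ge j^3\sum_{\sigma\sim\tau}|v_\sigma-v_\tau|^2\gtrsim j\sum_\sigma|v_\sigma-\bar v|^2 ,
\]
where the sums run over that array and $\sigma\sim\tau$ denotes neighbors. By symmetry, $\int f=0$. Consequently,
\[
(P^*(\cC+1)^{-1}Pf,f)=\sup_v\frac{|(f,v)_\D|^2}{\|\nabla v\|^2+\|v\|_\D^2}\lesssim j^{-1}\|f\|^2 .
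\]
Letting $j\to\infty$ proves the claim.
\end{proof}

\appendix

\section{The energy space and the capacitance operator}\label{app:energy}

Fix a skeleton $X$. For a sesquilinear form $e$, write $e[u]=e(u,u)$. Let $\cE$ be the completion of $H^1(\R^d)$ under
\[
e[u]=\|\nabla u\|^2+\int m|u|^2 .
\]
Apply Poincar\'e's inequality on balls of fixed radius, centered at the points $x_\sigma$ or at the points of a maximal $1$-separated subset of $X$. These balls have bounded overlap, so
\begin{equation}\label{eq:poinc}
\|u\|_{X_R}^2\le C_R\,e[u],\qquad e[u]\asymp\|\nabla u\|^2+\|u\|_\D^2 .
\end{equation}
Hence $\cE\subset H^1_{\rm loc}$. The positive part of a real element of $\cE$ belongs to $\cE$, by approximation and weak compactness. Let $\cE_0$ be the closed subspace of functions constant on each resonator, and $\cE_{00}$ the closed subspace of functions vanishing on $\D$.

Choose cutoffs $0\le\chi_\sigma\le1$ that equal $1$ on $D_\sigma$, are supported within distance $r_0/3$ of it, and have uniformly bounded gradients. Put $\chi=\sum_\sigma\chi_\sigma$. By \eqref{eq:poinc}, multiplication by $\chi$ is bounded from $\cE$ to $H^1(\R^d)$. Multiplying the extensions in Assumption~\ref{ass}(ii) by $\chi_\sigma$ and summing, we obtain for each $u\in\cE$ a function $u^\sharp$ such that
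\begin{equation}\label{eq:flat}
u-u^\sharp\in\cE_0,\qquad\|u^\sharp\|_{H^1(\R^d)}\lesssim\|\nabla u\|_\D .
\end{equation}

For $\ba\in\ell^2(\Sigma)$, let $W\ba$ minimize $\|\nabla u\|$ among the functions $u\in\cE$ equal to $P^*\ba$ on $\D$. The competitor $\sum_\sigma|D_\sigma|^{-1/2}\ba(\sigma)\chi_\sigma$ and the projection theorem show that $W:\ell^2(\Sigma)\to\cE$ is bounded and linear, with
\begin{equation}\label{eq:harm}
(\nabla W\ba,\nabla\phi)=0,\qquad\phi\in\cE_{00}.
\end{equation}
If $u_n\in H^1(\R^d)$ converges to $W\ba$ in $\cE$, then so does $u_n+\chi(W\ba-u_n)$, which is admissible in \eqref{eq:cap}. Therefore $(\cC\ba,\ba)=\|\nabla W\ba\|^2$, and $\cC$ is bounded.

Finally, define
\[
\kappa(w)=\min_{v\in H^1(\R^d)}\big(e[w-v]+\delta\|v\|^2\big),\qquad w\in\cE .
\]
Its square root is a seminorm. If $f\in L^2$ vanishes outside some $X_R$, then \eqref{eq:poinc} provides a unique $w=H^{-1}f\in\cE$ with $e(w,v)=(f,v)$ for all $v\in\cE$. The variational formulas for the inverses give $(H^{-1}f,f)=e[w]$ and $((H+\delta)^{-1}f,f)=e[w]-\kappa(w)$. Thus
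\begin{equation}\label{eq:K}
(k_\delta f,f)=\kappa(H^{-1}f).
\end{equation}

\section{Exact order of the error: Proof of Theorem \ref{thm:main}}

Equip $\cE$ with the inner product
\[
q(u,v)=\delta^{-1}(\nabla u,\nabla v)_\D+(\nabla u,\nabla v)_\Omega+(u,v)_\D .
\]
Then $q[u]\gtrsim e[u]$, and the restriction map $J:(\cE,q)\to L^2(\D)$ is a contraction. The form $\delta\|u\|_\Omega^2$, with domain $H^1(\R^d)$, is closed and densely defined in $(\cE,q)$. Let $M\ge0$ be the associated self-adjoint operator. For $z\notin(0,\infty)$, put
\[
S(z)=J(1-zM)^{-1}J^*,\qquad S_*=P^*(\cC+1)^{-1}P .
\]

\medskip\noindent\emph{Step 1: making the field constant on the resonators.}
Given $f\in L^2(\D)$, set
\[
w_1=J^*f,\qquad\ba=(\cC+1)^{-1}Pf,\qquad w_0=W\ba .
\]
By \eqref{eq:harm}, $q(w_0,v)=(f,v)_\D$ for every $v\in\cE_0$. Hence $w_0$ is the $q$-orthogonal projection of $w_1$ onto $\cE_0$, and $Jw_0=S_*f$. For $\phi=w_1-w_0$, estimate \eqref{eq:flat} and the fact that $\nabla w_0=0$ on $\D$ give
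\[
q[\phi]=q(\phi,\phi^\sharp)=(f,\phi^\sharp)_\D-q(w_0,\phi^\sharp)\lesssim\|f\|\,\|\nabla\phi\|_\D\le\delta^{1/2}\|f\|\,q[\phi]^{1/2}.
\]
Consequently,
\begin{equation}\label{eq:step1}
0\le((S(0)-S_*)f,f)=q[w_1-w_0]\lesssim\delta\|f\|^2 .
\end{equation}

\medskip\noindent\emph{Step 2: the exterior mass term.}
For $w\in\cE$, define
\begin{align*}
\kappa_q(w)&=\min\{q[w-v]+\delta\|v\|_\Omega^2:\ v\in H^1(\R^d)\},\\
\kappa_0(w)&=\inf\{\|\nabla(w-v)\|^2+\delta\|v\|^2:\ v\in H^1(\R^d),\ v=w\text{ on }\D\}.
\end{align*}
These functionals satisfy
\begin{equation}\label{eq:chain}
\kappa_q(w)\le\kappa_0(w)\lesssim\kappa(w)\lesssim\kappa_q(w)+\delta e[w].
\end{equation}
The first inequality is immediate. For the second, replace a competitor $v$ by $v+\chi(w-v)$ and use \eqref{eq:poinc}. For the third, use $e\lesssim q$ and $\|v\|_\D^2\lesssim e[w]+q[w-v]$.

By the spectral theorem, $\kappa_q(w)=q(M(1+M)^{-1}w,w)$. Thus
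\[
((S(0)-S(-1))f,f)=\kappa_q(w_1).
\]
The seminorm $\kappa_q^{1/2}$ is bounded by $q^{1/2}$. By \eqref{eq:step1}, its values at $w_1$ and $w_0$ differ by $\mathcal O(\delta^{1/2}\|f\|)$. The map $f\mapsto\ba$ is a contraction with the bounded right inverse $P^*(\cC+1)$. Hence \eqref{eq:chain} yields
\begin{equation}\label{eq:step2}
\|S(0)-S(-1)\|+\delta\asymp\beta+\delta,\qquad\beta:=\sup_{\|\ba\|\le1}\kappa(W\ba).
\end{equation}

\medskip\noindent\emph{Step 3: comparison with the modulus.}
We claim that
\begin{equation}\label{eq:step3}
\beta+\delta\asymp\gamma_X(\delta).
\end{equation}
For the upper bound, choose $R\ge1$ with $\D\subset X_R$. Let $\psi$ be a smooth function with bounded derivatives that equals $1$ on $X_{R+1}$ and vanishes outside $X_{R+3}$. The function $w=W\ba$ is harmonic in $\Omega$, so
\[
(1-\psi)w=H^{-1}F,\qquad F=2\nabla\psi\cdot\nabla w+w\Delta\psi .
\]
By \eqref{eq:poinc}, $\|F\|+\|\psi w\|\lesssim\|\ba\|$. Equations \eqref{eq:K} and \eqref{eq:obs} give
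\[
\kappa(w)\le2\delta\|\psi w\|^2+2(k_\delta F,F)\lesssim\gamma_X(\delta)\|\ba\|^2 .
\]
Since also $\delta\lesssim\gamma_X(\delta)$, the upper bound follows.

For the lower bound, Lemma~\ref{lem:move} reduces the task to proving $(k_\delta f,f)\lesssim\beta+\delta$ for
\[
f=\sum_\sigma c_\sigma\one_{B(x_\sigma,r_0)},\qquad c_\sigma\ge0,\quad\|f\|\le1 .
\]
Let $w=H^{-1}f$. Then $w\ge0$, $e[w]\lesssim1$ and $-\Delta w\le f$. The mean value inequality gives
\[
\sup_{D_\sigma}w\lesssim\|w\|_{B(x_\sigma,R_0+1)}+\sup_{B(x_\sigma,R_0+1)}f .
\]
The squares of the right sides have a bounded sum. Hence there is a nonnegative $\ba$ with $\|\ba\|\lesssim1$ and $w\le P^*\ba$ on $\D$.

Let $v$ be a real competitor for $\kappa_0(W\ba)$, and put $\phi=(w-v)_+\in\cE_{00}$. Since $f$ is supported in $\D$, we have
\[
(\nabla w,\nabla\phi)=-\int mw\phi\le0=(\nabla W\ba,\nabla\phi).
\]
It follows that
\[
\|\nabla\phi\|^2=(\nabla(w-v),\nabla\phi)\le(\nabla(W\ba-v),\nabla\phi),
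\]
and so $\|\nabla\phi\|\le\|\nabla(W\ba-v)\|$. Moreover, $w-\phi=\min(w,v)$ equals $w$ on $\D$, and $|\min(w,v)|\le|v|$ because $w\ge0$. Thus $w-\phi$ is a competitor for $\kappa_0(w)$, and $\kappa_0(w)\le\kappa_0(W\ba)$. By \eqref{eq:K} and \eqref{eq:chain},
\[
(k_\delta f,f)=\kappa(w)\lesssim\kappa_0(W\ba)+\delta\lesssim\beta+\delta .
\]
This proves \eqref{eq:step3}.

\medskip\noindent\emph{Step 4: complex spectral parameters.}
Let $z\in\mathbb K$ and $\omega=e^{\mathrm i\arg(-z)/2}$. Since $|\arg(-z)|$ is bounded away from $\pi$,
\begin{equation}\label{eq:sector}
\frac1{1+t}\lesssim\operatorname{Re}\frac\omega{1-zt}\le\frac1{|1-zt|}\lesssim\frac1{1+t},\qquad t\ge0 .
\end{equation}
We have
\[
S(z)-S(0)=zJM(1-zM)^{-1}J^*,\qquad S(0)-S(-1)=JM(1+M)^{-1}J^* .
\]
Factoring the first operator through $J(M(1+M)^{-1})^{1/2}$ and its adjoint gives $\|S(z)-S(0)\|\lesssim\|S(0)-S(-1)\|$. The reverse bound follows by applying the first inequality in \eqref{eq:sector} to the quadratic form. Together with \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3}, this proves
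\[
\|S(z)-S_*\|+\delta\asymp\gamma_X(\delta).
\]

To remove the term $\delta$, take $f\in C_c^\infty(B(x_\sigma,r_0))$ with mean zero, $\|f\|=1$ and $\|\nabla f\|\lesssim1$. Then $S_*f=0$. By \eqref{eq:sector} and the variational principle,
\[
|(S(z)f,f)|\gtrsim(S(-1)f,f)\ge\frac1{q[f]}\gtrsim\delta .
\]
Therefore
\begin{equation}\label{eq:step4}
\|S(z)-S_*\|\asymp\gamma_X(\delta).
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.}
Write
\[
T=\delta\cR(\delta z,\delta),\qquad T_*=P^*(\cC-z)^{-1}P,\qquad S=S(z),\qquad\zeta=z+1 .
\]
By \eqref{eq:weak}, $Tf=Ju$, where $u\in H^1(\R^d)$ solves
\[
q(u,v)-\delta z(u,v)_\Omega=(f+\zeta u,v)_\D,\qquad v\in H^1(\R^d).
\]
Hence $T=S(1+\zeta T)$. Taking the adjoint of the same identity at $\bar z$ gives $T=(1+\zeta T)S$. The resolvent identity for $\cC$ gives the same two relations between $T_*$ and $S_*$. It follows that
\begin{equation}\label{eq:id}
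T-T_*=(1+\zeta T)(S-S_*)(1+\zeta T_*),\qquad S-S_*=(1-\zeta S)(T-T_*)(1-\zeta S_*).
\end{equation}
The operators $T,T_*,S,S_*$ are uniformly bounded for $z\in\mathbb K$ and $0<\delta\le1$. Thus $\Err(z,\delta)\asymp\|S-S_*\|$, and \eqref{eq:step4} completes the proof.\qed

\begin{remark}\label{rem:z}
Let $|z|\le\rho$ and $d_z=\dist(z,[0,\infty))>0$. For $t\ge0$, we have $|1-zt|\ge\max(d_z/|z|,\,td_z)$. The upper bounds in Steps 4 and 5 therefore give, for every arrangement,
\[
\Err(z,\delta)\le C_\rho\,d_z^{-3}\,\gamma_X(\delta).
\]
If $\D$ is relatively dense, then \eqref{eq:poinc} gives $\|M\|\lesssim\delta$. Hence $\|S(z)-S_*\|\le C_\rho\delta$ for $\delta\le\delta_\rho$. Put $L=\|(\cC-z)^{-1}\|$, which is bounded below for $|z|\le\rho$. The first identity in \eqref{eq:id} yields $\Err\le C_\rho\delta L(L+\Err)$. Thus $\Err\le2C_\rho\delta L^2$ whenever $\delta\le\min\{\delta_\rho,1/(2C_\rho L)\}$, which is the estimate of \cite[Theorem 2.1]{AMQ}.
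\end{remark}

\end{document}
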